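# A Single-Neuron Criterion for Spike Termination in Networks of Bistable Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a network of bistable neurons can silence itself with one population spike. We prove that at strong coupling the outcome is decided by one trajectory of one neuron, which we call the release orbit. If this orbit settles to rest without firing, then every connected excitatory network returns to rest after a single wave of spikes, from every subthreshold initial state that produces a spike. The required coupling does not depend on the size or topology of the network. If the orbit fires, the activity never ends. Termination also occurs with high probability for arbitrarily weak synapses when each neuron has enough of them. For the Hodgkin-Huxley neuron we prove that the orbit settles to rest for slow synapses with reversal potentials between −10 and 25 mV, other than the 20 mV spike threshold. This establishes termination in excitatory networks, and also in inhibitory networks with transmission delays.

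## I. Introduction

Coupled oscillators tend to fall into step, and in nervous tissue this tendency shapes both normal rhythms and seizures. It can also bring activity to an end. A stimulus that synchronizes a recurrent circuit can switch off its persistent firing [1]. At the cellular level, a well-timed pulse can move a bistable neuron from repetitive firing to rest [2].

Recurrent excitation can supply such a pulse. Wang et al. [3] found numerically that a strong, slow excitatory input silences a bistable Hodgkin-Huxley (HH) neuron. Uzuntarla, Torres, Calim and Barreto [4] observed complete, spontaneous cessation of firing in scale-free networks of 200 such neurons, and called it synchronization-induced spike termination (SIST). They saw it with excitatory synapses, but not with inhibitory synapses or gap junctions, and traced it to the last phase of the synaptic current. They expected it to extend to other topologies, other neuron models and alpha-function synapses. To our knowledge, neither the phenomenon nor these extensions have been proved.

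A useful idea comes from the theory of inhibitory rhythms. A strong decaying conductance draws the trajectories of a neuron onto a single curve, or "river" [5]. Börgers, Krupa and Gielen [6] studied this effect in HH neurons, and showed that synchronization by an inhibitory pulse can fail near a Hopf bifurcation. Drover et al. [7] showed how slowly decaying excitation can hold an HH-type neuron near an equilibrium and delay its next spike.

Here we turn the river into a criterion for termination of a whole network. The criterion applies to general conductance-based neurons, graphs, delays and synaptic waveforms, and so settles the extensions proposed in [4] in the strong-coupling regime. We then verify it for the HH neuron over a range of synaptic parameters. That range does not include the values $E=70$ mV, $\tau=3$ ms simulated in [4]. There our theorems reduce the question to one orbit, whose fate we do not prove.

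## II. Models and Methods

Each neuron has state $z=(V,x)$, where $x$ is a vector of gating variables, and obeys

$$
\dot V=F(V,x)+u(t)(E-V),\qquad \dot x_l=\alpha_l(V)(1-x_l)-\beta_l(V)x_l. \tag{1}
$$

Here $u\ge0$ is the synaptic conductance and $E$ its reversal potential. The function $F$ and the positive rates $\alpha_l,\beta_l$ are analytic. States lie in a box $\mathcal K$, with $V_-\le V\le V_+$ and $0\le x_l\le1$, which is forward invariant for every input. We write $M=\max_{\mathcal K}|F|$.

A spike occurs when $V$ reaches a threshold $\theta$ from below. Both $E$ and $\theta$ lie in $(V_-,V_+)$. We call the synapses excitatory if $E>\theta$ and inhibitory if $E<\theta$, and exclude $E=\theta$.

The main example is the noise-free HH neuron [8], in the units of [4] (mV, ms, mS/cm², μA/cm²):

$$
F=I_0-120m^3h(V-115)-36n^4(V+12)-0.3(V-10.6),
$$

$$
\alpha_m=\frac{0.1(25-V)}{e^{(25-V)/10}-1},\qquad \alpha_n=\frac{0.01(10-V)}{e^{(10-V)/10}-1},\qquad \alpha_h=0.07e^{-V/20},
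$$

$$
\beta_m=4e^{-V/18},\qquad \beta_n=0.125e^{-V/80},\qquad \beta_h=\frac1{e^{(30-V)/10}+1}.
$$

We take $\theta=20$, $[V_-,V_+]=[-12,115]$ and $0\le I_0\le6.8$. The value used in [4] is $I_0=6.8$, at which rest and periodic spiking coexist.

The network has $N$ neurons and no synaptic activity before $t=0$. A spike of neuron $j$ at time $s$ arrives at each target $i$ at time $s+d_{ij}$, with $0\le d_{ij}\le D$. From then on it contributes $w_{ij}\kappa(t-s-d_{ij})$ to $u_i(t)$. The waveform $\kappa$ is analytic on $[0,\infty)$, positive on $(0,\infty)$, and satisfies

$$
\kappa'(t)/\kappa(t)\to-1/\tau\qquad(t\to\infty). \tag{2}
$$

This includes alpha functions and differences of exponentials. The model of [4] has $\kappa=e^{-t/\tau}$ and $D=0$.

We assume that $\kappa(0)>0$ or that all delays are positive. Spikes then cannot accumulate in finite time. A neuron with finitely many inputs has piecewise analytic voltage, and so fires finitely often on a bounded interval. With positive delays, this gives the claim by induction over time steps. If $\kappa(0)>0$, accumulating inputs would send $u$ to infinity, which stops the firing of the receiving neuron by Lemma 1(b) below.

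The **release orbit** is the solution $z^*(t)$ of (1) with $u(t)=e^{-t/\tau}$ that lies in $\mathcal K$ for all real $t$. Lemma 1 shows that there is exactly one. Multiplying $u$ by a constant only shifts this orbit in time, so it involves no coupling strength. We call the orbit

- **quiet** if $\dot V^*<0$ whenever $V^*=\theta$, and $z^*$ converges to a linearly stable equilibrium of the isolated neuron with $V<\theta$, which we call rest;
- **firing** if $V^*=\theta$ and $\dot V^*>0$ at some time.

The remaining cases are tangential contact with the threshold, and subthreshold motion that does not converge to a stable equilibrium. We make no claim about them.

## III. Results

We first state the results for networks. We then describe the mechanism in a single neuron, and finally examine the role of the synaptic time constant in the HH model. Constants may depend on the neuron model, $E$, $\kappa$ and $D$. They do not depend on the graph unless we say so.

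**Theorem 1 (strong synapses).** *Let $E>\theta$ and $\delta>0$, and put $\Delta=D+\delta$. There is $g_0$ such that the following holds on every connected undirected graph with $N\ge2$ and weights $w_{ij}\ge g_0$, for every solution containing at least one spike.*

*(a) If the release orbit is quiet and all $V_i(0)<\theta$, then every neuron fires and the network converges to rest. The first spikes of adjacent neurons are at most $\Delta$ apart, and no neuron fires more than $2\Delta$ after its first spike.*

*(b) If the release orbit is firing, then spiking continues forever.*

The initial gating variables are arbitrary, and no initial synchrony is assumed. The next result allows initial voltages above threshold and arbitrarily weak individual synapses.

Let $A$ be a measurable set of initial states from which a neuron is certain to fire before $t=1$. For $E>\theta$ this must hold under every input. For $E<\theta$ we assume that all delays are at least some $d>0$, and require a spike before $\min(1,d)$ without input.

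Such sets are easy to find. Near a point $(\theta,x)$ with $F>0$, the gates move at bounded speed, and $\dot V\ge F$ below threshold if the input is excitatory or absent. Hence all nearby states just below threshold qualify. In particular, $A$ can be given positive probability under the uniform initial distribution used in [4].

**Theorem 2 (many synapses).** *Suppose the release orbit is quiet. Consider any directed graph with in-degrees at least $k$ and weights at least $g$. Let the initial states be independent, each lying in $A$ with probability $p>0$. There is a constant $C$ such that, if $gkp\ge C$, then with probability at least*

$$
1-Ne^{-pk/8}
$$

*no spike occurs after time $D+2$ and the network converges to rest.*

**Theorem 3 (HH neurons).** *Let $0\le I_0\le6.8$, $-10\le E\le25$ and $E\ne20$. There is $\tau_0$ such that the HH release orbit is quiet for all $\tau\ge\tau_0$.*

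Thus Theorems 1(a) and 2 hold for slow excitatory HH networks with $20<E\le25$, with no unverified assumption. Theorem 2 also holds for slow, delayed inhibitory HH networks, including those with the value $E=-10$ used in [4].

To prove these results, we first show that a large conductance erases the state of a neuron. This is a contraction argument of a standard kind [9].

**Lemma 1.** *There is $u_c$, independent of $\tau$, such that while $u\ge u_c$:*

*(a) solutions with the same input approach each other exponentially;*

*(b) if $V$ is at $\theta$ or on the side of $\theta$ opposite to $E$, it moves toward $E$ with speed at least $u|E-\theta|-M>0$.*

*The release orbit exists and is unique. While $u\ge u_c$, it lies strictly on the same side of $\theta$ as $E$.*

*Proof.* Let $(\tilde V,\tilde x)$ be the difference of two solutions. By compactness there are $L,\gamma>0$ such that, in the maximum norm and with right derivatives,

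$$
\tfrac{d}{dt}|\tilde V|\le(L-u)|\tilde V|+L\|\tilde x\|,\qquad \tfrac{d}{dt}\|\tilde x\|\le L|\tilde V|-2\gamma\|\tilde x\|.
$$

Fix $u_c>\max\{L+\gamma+L^2/\gamma,\ M/|E-\theta|\}$. For $u\ge u_c$, the distance $\rho=\|\tilde x\|+(\gamma/L)|\tilde V|$ satisfies $\dot\rho\le-\gamma\rho$. This proves (a), and (b) follows directly from (1).

For $u=e^{-t/\tau}$, part (a) shows that solutions started at times tending to $-\infty$ converge to a solution defined for all $t$. It also shows that two such solutions coincide. The last assertion follows from (b), since $u\to\infty$ as $t\to-\infty$. ∎

Once its state has been erased, the neuron follows the release orbit, whatever the size of the input.

**Lemma 2.** *For $0<\delta<T$ there is $W(\delta,T)$ with the following property. Suppose spikes of total weight at least $W$ arrive at a neuron during $[b-T,b]$. Then, whatever its state and its other inputs:*

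*(a) Throughout $[b+\delta,b+T]$, its voltage lies strictly on the same side of $\theta$ as $E$.*

*(b) Suppose also that nothing arrives after $b+T$. If the release orbit is quiet, the neuron has no spike from time $b+\delta$ on and converges to rest. If the orbit is firing, the neuron fires after $b+T$.*

*Proof.* For any fixed $S\ge0$,

$$
u(t)\ge W\min_{[\delta/2,\,2T+S]}\kappa\qquad\text{for } b+\delta/2\le t\le b+T+S. \tag{3}
$$

For large $W$, Lemma 1(b) therefore brings $V$ to the side of $E$ before time $b+\delta$. It stays there until the first later time $t_c$ at which $u=u_c$, and $t_c>b+T$. This proves (a).

Suppose (b) fails along a sequence of examples with $W\to\infty$. By (3), $t_c-(b+T)\to\infty$. After $b+T$, the ratio $\dot u/u$ is a weighted average of values of $\kappa'/\kappa$ at arguments at least $t-b-T$.

Shift time so that $t_c=0$. By (2), the inputs converge locally uniformly on $\mathbb R$ to $u_ce^{-t/\tau}$. Far enough along the sequence, they also decrease to zero on $[0,\infty)$. By the Arzelà-Ascoli theorem and uniqueness in Lemma 1, the trajectories converge to the shifted release orbit, in $C^1$ on bounded intervals.

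If that orbit is firing, its transversal upward crossing persists, which is a contradiction.

Suppose instead that it is quiet. A quadratic Lyapunov function at rest gives a subthreshold neighborhood $\mathcal U$ and a number $u_1>0$ such that $\mathcal U$ is forward invariant when $u\le u_1$. Solutions in $\mathcal U$ converge to rest when $u\to0$. At some time $t_1>0$, the release orbit is in the interior of $\mathcal U$ with $u<u_1$.

Far enough along the sequence, the same holds for the approximating trajectories. By $C^1$ convergence, they also satisfy $\dot V<0$ at every threshold contact in $[0,t_1]$. They therefore never fire again and converge to rest, which is again a contradiction. ∎

Later arrivals cannot affect the past. We may therefore apply Lemma 2(b) up to any given time, ignoring all inputs that arrive at or after that time.

*Proof of Theorem 1.* Take $T=2\Delta$ and $g_0=W(\delta,T)$.

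For (a), let $t_i$ be the first spike time of neuron $i$, and let $b_i$ be the first time a spike arrives at it. The neuron starts below threshold, so Lemma 2(a) gives $t_i\le b_i+\delta$. For adjacent neurons we also have $b_j\le t_i+D$. By connectedness all these times are finite, and

$$
|t_i-t_j|\le\Delta,\qquad |b_i-b_j|\le\Delta\qquad\text{for adjacent } i,j.
$$

Call a spike of neuron $i$ *late* if it occurs after $b_i+\delta$. Suppose there is a late spike, and let the earliest one belong to neuron $i$. Before it, each neighbor $j$ fired only at times up to $b_j+\delta$. All inputs received by $i$ before its late spike therefore arrived by

$$
(b_i+\Delta)+\delta+D=b_i+T.
$$

Lemma 2(b) forbids that spike. Hence there are no late spikes, and the same lemma gives convergence to rest. Finally, for any neighbor $j$ we have $b_i+\delta\le t_j+D+\delta\le t_i+2\Delta$.

For (b), suppose there are only finitely many spikes, and consider the last arrival in the network. By Lemma 2(b) the receiving neuron fires afterwards. This produces a later arrival, a contradiction. ∎

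*Proof of Theorem 2.* Take $b=D+1$, $\delta=1$, $T=D+2$ and $C=2W(\delta,T)$. The Chernoff bound states that a binomial variable with mean $\lambda$ falls below $\lambda/2$ with probability at most $e^{-\lambda/8}$. Hence, with probability at least $1-Ne^{-pk/8}$, every neuron has at least $pk/2$ presynaptic neurons that start in $A$.

On this event every neuron receives weight at least $W$ during $[0,b]$. Suppose some spike occurs at a time $t\ge D+2$, and take the earliest. All earlier spikes have arrived by $2D+2<b+T$, so Lemma 2(b) forbids it. The same lemma gives convergence to rest. ∎

Theorem 1(a) distinguishes excitation from the other two couplings considered in [4]. Suppose the isolated neuron has a spiking cycle of period $P$. With gap junctions, the synchronous cycle is a solution at every coupling strength.

With inhibition, start one neuron on the subthreshold part of its cycle and all others at rest, at voltage $V_r$. Choose $\delta$ with $\max(E,V_r)+M\delta<\theta$, and take weights at least $W(\delta,P+\delta)$. The neighbors cannot reach threshold within time $\delta$ of their first input, and Lemma 2(a) keeps them below it afterwards. The lone neuron thus fires forever. Under excitation, by contrast, its neighbors fire back and silence it.

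The subthreshold hypothesis in Theorem 1(a) is also needed. With exponential synapses, no delay and large weights, a periodically firing neuron can hold a neighbor that starts above threshold there indefinitely, by Lemma 1(b). The next result shows that an unanswered neuron is the only obstruction.

**Proposition 1.** *Suppose the release orbit is quiet. For each $N$ there is $g_1(N)$ such that, on any directed graph with weights at least $g_1(N)$ and from any initial state, spiking persists only if some neuron that never receives a spike fires forever.*

*Proof.* Put $\delta=1$, $\Delta=D+1$, $T=(3N+2)\Delta$ and $g_1=W(\delta,T)$. Suppose spiking persists and no such neuron exists.

By Lemma 2(b), every sufficiently late spike occurs less than $\delta$ after an arrival, and hence less than $\Delta$ after another spike. So every sufficiently late closed interval of length $\Delta$ contains a spike. For large $s$, choose one spike in each interval $[s+3l\Delta,\,s+(3l+1)\Delta]$, $l=0,\dots,N$.

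Two of these spikes, at times $t<t'$, belong to the same neuron, and $2\Delta\le t'-t\le(3N+1)\Delta$. That neuron had an arrival at some $b\in(t-\delta,t)$. Then $t'\in[b+\delta,b+T]$, contradicting Lemma 2(a). ∎

We now turn to the synaptic time constant. If the conductance decays slowly, the neuron follows the equilibria obtained by freezing $u$, provided that they are all stable. The proof is the usual one for slowly varying systems [10], carried one order further to control the sign of $\dot V$.

**Lemma 3.** *Suppose that (1) has, for each constant $u\ge0$, a linearly stable equilibrium $\bar z(u)\in\mathcal K$ depending smoothly on $u$. Suppose its voltage satisfies $\bar V(0)<\theta$, and $\bar V'(u)>0$ whenever $\bar V(u)=\theta$. Then the release orbit is quiet for all large $\tau$.*

*Proof.* By Lemma 1 there is no threshold contact while $u\ge u_c$. Along the release orbit $\dot u=-u/\tau$, so $\bar z(u(t))$ solves (1) with error $O(1/\tau)$ for $u\le3u_c$. Contraction acts for a time $\tau\ln(3/2)$ while $u$ falls from $3u_c$ to $2u_c$. Hence $z^*-\bar z=O(1/\tau)$ when $u=2u_c$.

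Let $J(u)$ be the Jacobian at $\bar z(u)$. The curve

$$
q=\bar z(u)-\tau^{-1}uJ(u)^{-1}\bar z'(u)
$$

solves (1) with error $O(u/\tau^2)$ for $u\le2u_c$. Let $Q(u)>0$ solve $J^{\mathsf T}Q+QJ=-I$, and put $y=z^*-q$ and $H=y^{\mathsf T}Qy$. Uniformly for $u\le 2u_c$,

$$
\dot H\le-|y|^2+O\!\left(|y|^3+\tau^{-1}|y|^2+u\tau^{-2}|y|\right).
$$

Initially $y=O(1/\tau)$. So for large $\tau$ we have $\frac{d}{dt}\sqrt H\le-c\sqrt H+O(u/\tau^2)$, with $c>0$ independent of $\tau$. It follows that $y\to0$, so $z^*\to\bar z(0)$.

A further time $\tau\ln2$ passes before $u=u_c$, and from then on $y=O(\tau^{-2})$. Substituting into (1) gives

$$
V^*=\bar V(u)+O(\tau^{-1}),\qquad \dot V^*=-\tau^{-1}u\bar V'(u)+O(\tau^{-2}).
$$

For $u\in[0,u_c]$, the quantity $u\bar V'(u)$ has a positive lower bound wherever $\bar V(u)$ is close enough to $\theta$. Thus $\dot V^*<0$ at every threshold contact. ∎

It remains to check stability for the HH neuron. From here on, $m,h,n$ denote steady-state values at voltage $V$, primes denote derivatives with respect to the argument, and $\tau_x=1/(\alpha_x+\beta_x)$. Put

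$$
G_{Na}=120m^3h,\qquad G_K=36n^4,\qquad G=0.3+G_{Na}+G_K,
$$

$$
I_\infty=G_{Na}(V-115)+G_K(V+12)+0.3(V-10.6).
$$

The logarithmic derivatives of the gates are

$$
\mu=\frac{m'}m=(1-m)L_m,\qquad \nu=\frac{n'}n=(1-n)L_n,\qquad \eta=-\frac{h'}h=(1-h)L_h,
$$

where

$$
L_m=\tfrac1{10}\psi\!\left(\tfrac{25-V}{10}\right)+\tfrac1{18},\qquad L_n=\tfrac1{10}\psi\!\left(\tfrac{10-V}{10}\right)+\tfrac1{80},\qquad L_h=\tfrac1{20}+\tfrac{1-\beta_h}{10},
$$

and $\psi(y)=(1-e^{-y})^{-1}-1/y$.

The function $\psi$ is the mean of the density proportional to $e^{y\xi}$ on $[0,1]$. Its first two derivatives are the variance and the third central moment. Therefore $0<\psi<1$ and $|\psi''|\le\psi'\le1/12$. In particular $m$, $n$ and $G_K$ increase with $V$, while $h,L_m,L_n,L_h,\mu,\nu$ decrease.

At constant conductance $u$, the characteristic polynomial of the linearization is $(Y(s)+u)\prod_x(s+1/\tau_x)$. Here $Y$ is the classical membrane admittance [8,11]:

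$$
Y(s)=s+G+\frac{a_n}{1+s\tau_n}+\frac{a_h}{1+s\tau_h}-\frac{a_m}{1+s\tau_m},
$$

$$
a_m=3(115-V)\mu G_{Na},\qquad a_h=(115-V)\eta G_{Na},\qquad a_n=4(V+12)\nu G_K.
$$

Note that $Y(0)=I_\infty'(V)$.

**Lemma 4.** *Let $-12\le V<25$, $u\ge0$ and $u(25-V)\ge I_\infty(V)-6.8$. Then the linearization is stable and $I_\infty'(V)+u>0$. Moreover, $I_\infty(25)>6.8$.*

*Proof.* At fixed $V$, the hypothesis is preserved when $u$ increases. As $u\to\infty$, one eigenvalue tends to $-\infty$ and the others tend to the values $-1/\tau_x$. It therefore suffices to show that $Y(0)+u>0$ and that $Y(i\omega)+u\ne0$ for real $\omega$. Both follow at once wherever $G+u>a_m$, because $a_n,a_h\ge0$.

The hypothesis gives

$$
(25-V)(G+u)\ge37G_K-90G_{Na}-2.48. \tag{4}
$$

Define

$$
r=\frac{G_{Na}}{G_K},\qquad R=\frac{90G_{Na}+0.915(25-V)a_m}{37G_K}.
$$

The table lists rounded values of the closed-form expressions above. The bounds that follow cover the voltages between its rows.

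| $V$ | $m$ | $h$ | $n$ | $\mu$ | $\nu$ | $G_K$ | $r$ | $a_m$ | $R$ |
|---|---|---|---|---|---|---|---|---|---|
| 2 | 0.06682 | 0.5249 | 0.3487 | 0.1150 | 0.04500 | 0.5324 | 0.03530 | 0.7325 | 0.868 |
| 4 | 0.08382 | 0.4532 | 0.3803 | 0.1117 | 0.04181 | 0.7533 | 0.04252 | 1.191 | 0.925 |
| 6 | 0.1044 | 0.3840 | 0.4122 | 0.1079 | 0.03869 | 1.039 | 0.05047 | 1.852 | 0.960 |
| 8 | 0.1290 | 0.3199 | 0.4440 | 0.1037 | 0.03567 | 1.399 | 0.05894 | 2.746 | 0.968 |
| 10 | 0.1581 | 0.2626 | 0.4755 | 0.09902 | 0.03278 | 1.840 | 0.06762 | 3.881 | 0.947 |
| 12 | 0.1917 | 0.2131 | 0.5063 | 0.09384 | 0.03003 | 2.366 | 0.07615 | 5.223 | 0.895 |
| 14 | 0.2300 | 0.1715 | 0.5362 | 0.08820 | 0.02744 | 2.977 | 0.08407 | 6.688 | 0.816 |
| 16 | 0.2727 | 0.1372 | 0.5651 | 0.08215 | 0.02502 | 3.671 | 0.09094 | 8.146 | 0.715 |

*Case 1: $-12\le V\le2$.* Here $a_m$ is increasing, since

$$
(\ln a_m)'=3\mu-\eta-mL_m+\frac{L_m'}{L_m}-\frac1{115-V}>0.344-0.15-0.011-0.007-0.009>0.
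$$

Consider the intervals $[-12,-2]$, $[-2,0]$, $[0,1]$ and $[1,2]$. Evaluation at the right endpoints bounds $a_m$ above by $0.245$, $0.432$, $0.566$ and $0.733$. Evaluation of $0.3+G_K$ at the left endpoints bounds $G$ below by $0.3$, $0.546$, $0.666$ and $0.743$. Hence $G>a_m$.

*Case 2: $16\le V\le25$.* Put $y=V-16$. By monotonicity,

$$
\mu\le0.0822,\qquad \eta\ge(1-h(16))L_h(25)>0.0965,\qquad \nu\ge\nu(25)>0.0162.
$$

Thus $(\ln r)'=3\mu-\eta-4\nu<0.086$. Also

$$
90+3(25-V)(115-V)\mu\le310(1-0.078y)\le310e^{-0.078y}.
$$

Therefore

$$
\frac{90G_{Na}+(25-V)a_m}{G_K}\le0.091\cdot310\,e^{0.008y}<31<37-\frac{2.48}{G_K}.
$$

With (4), this gives $G+u>a_m$ for $V<25$. At $V=25$ it gives $I_\infty(25)>6.8$.

*Case 3: $2\le V\le16$.* In this range $m(1-m)<0.1985$, $0.112<L_m<0.1233$ and $L_h<0.1443$. Also $|L_m'|\le1/1200$ and $|L_m''|\le1/12000$. These bounds give

$$
\big(3\ln m+\ln(1-m)\big)''=-4m(1-m)L_m^2+(3-4m)L_m'>-0.0146,
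$$

$$
(3\ln m)''>-0.0116,\qquad (\ln h)''\ge-L_h^2/4>-0.0053,
$$

$$
(\ln L_m)''>-0.0009,\qquad (\ln(115-V))''>-0.00011,\qquad (-4\ln n)''>0.
$$

So $\ln r$ and $\ln(a_m/G_K)$ both have second derivative greater than $-0.021$. On an interval of length 2, a positive function $f$ with $(\ln f)''\ge-B$ is at most $e^{B/2}$ times its larger endpoint value. We use this fact twice.

First, on each table interval $[V_0,V_0+2]$,

$$
\frac{a_n}{a_m}\ge\frac{4(V_0+12)\,\nu(V_0+2)}{3(115-V_0)\,\mu(V_0)\cdot1.011\,r(V_0+2)}.
$$

The right side exceeds $1.05$ on all seven intervals. Thus $a_n>a_m$, and $Y(0)+u>0$.

Second, the property $(\ln f)''\ge-B$ says that $fe^{BV^2/2}$ is log-convex, so it is preserved under sums. It therefore holds for $R$, with $B=0.0255$ on $[2,10]$ and $B=0.0334$ on $[10,16]$. Here we have added $\max(25-V)^{-2}$ to $0.021$. It follows that

$$
R\le\max\{0.969e^{0.0128},\ 0.948e^{0.0167}\}<0.982.
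$$

The table also shows that $0.666\,G_K(V_0)>0.12(V_0+2)-0.52$ on every interval. By (4),

$$
(25-V)(G+u+0.12-0.915a_m)\ge37G_K(1-R)-(0.12V-0.52)>0. \tag{5}
$$

Next we bound the time constants. On $[2,16]$,

$$
(\alpha_m+\beta_m)'<0.062-0.091,\qquad (\alpha_n+\beta_n)'>0.0029-0.0016,\qquad (\alpha_h+\beta_h)'>0.0053-0.0032.
$$

The values at $V=2$ then give $\tau_m>0.26$, $\tau_n<5.35$ and $\tau_h<8.3$.

For $\omega\ne0$ we combine real and imaginary parts, as in the Popov criterion [10]:

$$
\operatorname{Re}Y(i\omega)+u+0.12\,\frac{\operatorname{Im}Y(i\omega)}\omega
=G+u+0.12+\sum_{x=n,h}\frac{a_x(1-0.12\tau_x)}{1+\omega^2\tau_x^2}-\frac{a_m(1-0.12\tau_m)}{1+\omega^2\tau_m^2}.
$$

The $h$ term is positive and $a_n>a_m$. So the right side is at least $G+u+0.12-a_m\Phi$, where

$$
\Phi=\frac{0.9688}{X}-\frac{0.358}{Z},\qquad X=1+0.26^2\omega^2,\qquad Z=1+5.35^2\omega^2.
$$

For positive numbers, the arithmetic-geometric mean inequality gives

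$$
(c_1^2/X-c_2^2/Z)(c_3^2X-c_4^2Z)\le(c_1c_3-c_2c_4)^2.
$$

Taking $c_3=5.35$ and $c_4=0.26$ makes the second factor independent of $\omega$, and yields

$$
\Phi\le\frac{\big(5.35\sqrt{0.9688}-0.26\sqrt{0.358}\big)^2}{5.35^2-0.26^2}<0.915.
$$

By (5) the combination is positive, so $Y(i\omega)+u\ne0$. ∎

*Proof of Theorem 3.* For constant $u\ge0$, equilibrium voltages are the zeros of

$$
\phi(V)=I_\infty(V)-I_0-u(E-V).
$$

We have $\phi(-12)<0$, and Lemma 4 gives $\phi(25)>0$. At any zero between these voltages,

$$
u(25-V)\ge u(E-V)=I_\infty(V)-I_0\ge I_\infty(V)-6.8.
$$

By Lemma 4, that equilibrium is stable and $\phi'>0$ there. Hence the zero $\bar V(u)$ is unique in $(-12,25)$ and depends smoothly on $u$, with $\bar V'=(E-\bar V)/\phi'$.

Since $I_\infty(6)>11$, we have $\bar V(0)<6$, and uniqueness at $u=0$ gives $I_\infty(20)>I_0$. So $\bar V(u)=20$ forces $E>20$, and then $\bar V'(u)>0$. Lemma 3 now applies. ∎

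## IV. Conclusions

We have shown that spike termination at strong coupling is governed by a single-neuron orbit. A large conductance erases the state of each neuron. Neurons with different numbers of inputs then leave along the same orbit, only at different times. This is why the outcome does not depend on network size, degree distribution or the rising phase of the synapse. It is also consistent with the observation in [4] that termination fails below a decay time that hardly depends on the coupling strength.

The results refine the explanation given in [4] in two ways. First, a network-wide synchronous spike is not required. In Theorem 1, only adjacent neurons need fire at nearly the same time, and the coupling itself arranges this.

Second, the shape of the excitatory current is not essential. Slow inhibition with any positive delay also terminates activity, under the conditions of Theorem 2. What is special about excitation is that the neighbors of a firing neuron answer it, which gives termination from every subthreshold state.

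This mechanism differs from amplitude death and oscillation death, in which coupling stabilizes or creates an equilibrium [12]. Here the resting state is unchanged, and the coupling enlarges its basin of attraction. It also differs from the destruction of synaptically sustained states by gap junctions [13], since our neurons can fire without any synaptic input.

Several questions remain open. We have not computed $g_0$, $C$ or $\tau_0$, and we do not claim that they reach the values simulated in [4]. Channel noise is not included. For $E=70$ mV, Theorems 1 and 2 apply, but Lemma 4 no longer covers the equilibrium branch. The simulations in [4] suggest that the release orbit is quiet at $\tau=3$ ms. A validated computation of that one orbit would extend our termination theorems to those synapses, on all graphs at once.

## References

[1] B. S. Gutkin, C. R. Laing, C. L. Colby, C. C. Chow, and G. B. Ermentrout, J. Comput. Neurosci. **11**, 121 (2001).

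[2] R. Guttman, S. Lewis, and J. Rinzel, J. Physiol. **305**, 377 (1980).

[3] S.-J. Wang, X.-J. Xu, Z.-X. Wu, Z.-G. Huang, and Y.-H. Wang, Phys. Rev. E **78**, 061906 (2008); arXiv:0711.1260.

[4] M. Uzuntarla, J. J. Torres, A. Calim, and E. Barreto, Neural Networks **110**, 131 (2019); arXiv:1806.04258.

[5] C. Börgers and N. Kopell, Neural Comput. **15**, 509 (2003).

[6] C. Börgers, M. Krupa, and S. Gielen, J. Comput. Neurosci. **28**, 509 (2010).

[7] J. Drover, J. Rubin, J. Su, and B. Ermentrout, SIAM J. Appl. Math. **65**, 69 (2004).

[8] A. L. Hodgkin and A. F. Huxley, J. Physiol. **117**, 500 (1952).

[9] W. Lohmiller and J.-J. E. Slotine, Automatica **34**, 683 (1998).

[10] H. K. Khalil, *Nonlinear Systems*, 3rd ed. (Prentice Hall, 2002).

[11] L. Chua, V. Sbitnev, and H. Kim, Int. J. Bifurcation Chaos **22**, 1250098 (2012).

[12] A. Koseska, E. Volkov, and J. Kurths, Phys. Rep. **531**, 173 (2013).

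[13] B. Ermentrout, Phys. Rev. E **74**, 031918 (2006).
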